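\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\acal}{{\mathcal A}}
\newcommand{\ccal}{{\mathcal C}}
\newcommand{\dcal}{{\mathcal D}}
\newcommand{\rcal}{{\mathcal R}}
\newcommand{\ucal}{{\mathcal U}}
\newcommand{\vcal}{{\mathcal V}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\def\<{\langle}
\def\>{\rangle}

\title{Cardinal sequences of arbitrary length under GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

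\begin{abstract}
Assuming GCH, we determine which sequences of regular cardinals, of any
length, are cardinal sequences of locally compact scattered spaces. Besides
the known closure conditions there is just one restriction, a bound on
length, and it is the bound already imposed by the number of isolated
points. This settles a problem of Mart\'{\i}nez and Soukup. It also
completes the description, under GCH, of all cardinal sequences of length
$\omega_2$.
\end{abstract}

\maketitle

\section{Introduction}

An {\em LCS space} is a locally compact scattered Hausdorff space. We write
$I_\alpha(X)$ for the $\alpha$th Cantor--Bendixson level of such a space
$X$, and $\htt(X)$ for its height, the index of its first empty level. The
sizes of the infinite levels, listed in order, form the {\em cardinal
sequence} of $X$. For $\delta>0$ let $\ccal(\delta)$ be the class of cardinal
sequences of length $\delta$, and let $\ccal_\lambda(\delta)$ consist of
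those $s\in\ccal(\delta)$ for which $s(0)=\lambda$ is the least value of $s$.
The constant sequence of length $\delta$ with value $\lambda$ is denoted by
$\<\lambda\>_\delta$.

The basic problem of the subject, which by Stone duality is also a problem
on superatomic Boolean algebras, is to describe the classes $\ccal(\delta)$.
Juh\'asz and Weiss \cite{JW} did this in ZFC for $\delta\le\omega_1$.
Juh\'asz, Soukup and Weiss, \cite[theorem 2.1]{JSW}, proved in ZFC that $f$
is a cardinal sequence iff
\begin{equation}\label{eq:red}
f=f_0\conc\cdots\conc f_{n-1},\quad\text{where }
f_i\in\ccal_{\lambda_i}(\delta_i)\text{ and }
\lambda_0>\dots>\lambda_{n-1}\ge\omega,
\end{equation}
and under GCH they described $\ccal_\lambda(\delta)$ for all
$\delta<\omega_2$.

For regular $\lambda$ and $0<\delta<\lambda^{++}$ there is a natural
candidate for $\ccal_\lambda(\delta)$. Let $\dcal_\lambda(\delta)$ be the set
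of all $s:\delta\to\{\lambda,\lambda^+\}$ such that $s(0)=\lambda$ and, in
case $\lambda>\omega$,
\begin{enumerate}[\rm (i)]
\item $s(\beta+1)=\lambda$ whenever $s(\beta)=\lambda$ and $\beta+1<\delta$,
\item $s(\beta)=\lambda$ whenever $\beta<\delta$ is a limit ordinal,
$\cf\beta<\lambda$, and $s$ takes the value $\lambda$ cofinally often below
$\beta$.
\end{enumerate}
GCH implies $\ccal_\lambda(\delta)\subset\dcal_\lambda(\delta)$, with
equality for $\delta<\omega_2$ by \cite{JSW}. Mart\'{\i}nez and Soukup,
\cite[theorem 1.3]{MS}, showed that for any single pair $\lambda,\delta$
equality can be forced while preserving cardinals and GCH. They asked,
\cite[problem 1.9]{MS}, whether replacing $\ccal$ by $\dcal$ in
(\ref{eq:red}) describes the cardinal sequences of regular cardinals under
GCH, or at least in some model of GCH. Even the class
$\ccal_{\omega_1}(\omega_2)$ was left undetermined by GCH. Its simplest
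prospective member, $\<\omega_1\>_{\omega_2}$, had been obtained by forcing
in \cite{M1} and from a simplified morass in \cite{KM}.

We shall give the full description. To each regular $\lambda$ we attach an
ordinal $\Theta(\lambda)$. We have $\Theta(\omega)=\omega_2$, and for
uncountable $\lambda$ the ordinal is given by the combinatorial definition
\ref{df:theta}. Our main result, theorem \ref{tm:gch}, says that under GCH
\begin{displaymath}
\ccal_\lambda(\delta)=
\begin{cases}
\dcal_\lambda(\delta)&\text{if }\delta<\Theta(\lambda),\\
\emptyset&\text{if }\delta\ge\Theta(\lambda).
\end{cases}
\end{displaymath}
By (\ref{eq:red}) this determines all cardinal sequences of regular
cardinals, in particular those of all LCS spaces of size less than
$\aleph_\omega$.

For uncountable $\lambda$ we have $\lambda^+<\Theta(\lambda)<\lambda^{++}$.
The upper bound is a short counting argument, and it answers both forms of
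the question in \cite{MS} negatively. The real work is to show that nothing
except length can go wrong. The parameter $\Theta(\lambda)$ cannot be
avoided, since the forcing of \cite{MS} raises it above any given
$\delta<\lambda^{++}$ without changing cardinals or their arithmetic. It
plays no role at length $\lambda^+$, and so the description of
$\ccal(\omega_2)$ under GCH is completed without any parameter.

The method comes from the paper \cite{JSSS} of Juh\'asz, Shelah, Soukup and
Szentmikl\'ossy, where $\kappa^{<\kappa}=\kappa$ is shown to yield an LCS
space of height $\kappa^+$ with $\kappa$ isolated points. There many
well-founded families of sets are amalgamated by using their small
restrictions as points. This works because two of the families never begin
to differ at a limit stage. We apply this idea to semilattices, in a form
that controls every level and not just the bottom one. Two other borrowings
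should be mentioned. Our addresses do the job of the trees of intervals of
Mart\'{\i}nez \cite{M2}, and the final step, in which the desired structure
is cut out of a larger one, follows \cite[proposition 1.7]{MS}.

We do not treat singular cardinals. Example \ref{ex:sing} shows that
restrictions of a different kind appear there.

\begin{problem}
Describe $\ccal_\lambda(\delta)$ under GCH for singular $\lambda$ of
uncountable cofinality and arbitrary $\delta$.
\end{problem}

It would also be good to know more about the new parameter.

\begin{problem}
If $V=L$, does $\Theta(\omega_1)$ have a description in terms of the
constructible hierarchy?
\end{problem}

\section{Spaces with $\kappa$ isolated points and prescribed levels}

In this section $\kappa$ is an uncountable cardinal with
$\kappa^{<\kappa}=\kappa$, so $\kappa$ is regular. GCH is assumed only where
we say so. A {\em semilattice} is a poset in which any two elements have a
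meet. In a well-founded poset $P$ we put
$\rk(p)=\sup\{\rk(q)+1:q<p\}$, we let $R_\alpha(P)$ be the set of elements of
rank $\alpha$, and we let $\htt(P)$ be the least $\alpha$ with
$R_\alpha(P)=\emptyset$. Each $p$ has predecessors of all ranks less than
$\rk(p)$.

Products of ordinals are meant in the ordinal sense. A {\em multiple} of
$\kappa^+$ is an ordinal of the form $\kappa^+\cdot\gamma$. Every ordinal of
cofinality $\kappa^+$ is one, and
\begin{equation}\label{eq:abs}
\theta\cdot\alpha=\alpha\quad
\text{if $0<\theta<\kappa^+$ and $\alpha$ is a multiple of $\kappa^+$.}
\end{equation}

\begin{definition}\label{df:theta}
For $F:{}^{<\kappa}\kappa\to On$ and $x,y\in{}^\kappa\kappa$ put
\begin{displaymath}
x<_Fy\quad\text{iff}\quad F(x\rest\eta)<F(y\rest\eta)
\text{ for all large enough }\eta<\kappa.
\end{displaymath}
This partial order is well-founded because $\cf\kappa>\omega$. We let
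$\Theta(\kappa)$ be the least ordinal that is greater than $\htt(<_F)$ for
every $F$.
\end{definition}

The rank argument in the next proof is in the spirit of Galvin and Hajnal
\cite{GH}.

\begin{lemma}\label{lm:bound}
If $X$ is an LCS space with $|I_0(X)|=\kappa$ then $\htt(X)<\Theta(\kappa)$.
Moreover $\kappa^+<\Theta(\kappa)<(2^\kappa)^+$.
\end{lemma}

\begin{proof}
Assume that $I_0(X)=\kappa$. If $K$ is a non-empty compact scattered space
whose last non-empty level is $I_\alpha(K)$, put
$c(K)=\omega\cdot\alpha+|I_\alpha(K)|$. Of two disjoint non-empty clopen
subsets of $K$, one misses a point of $I_\alpha(K)$ and so has a smaller
value of $c$ than $K$.

For a non-empty finite list $\ucal=\<U_i:i<n\>$ of non-empty compact open
sets, define $x_\ucal:\kappa\to\omega$ by
$x_\ucal(\xi)=\sum\{2^i:\xi\in U_i\}$. The function $x_\ucal\rest\eta$
determines the non-empty sets among the $U_i\cap\eta$, so we may put
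\begin{displaymath}
F(x_\ucal\rest\eta)=\min\{c(\overline{U_i\cap\eta}):U_i\cap\eta\ne\emptyset\},
\end{displaymath}
and let $F$ be $0$ wherever this gives no value. Note that
$\overline{U\cap\eta}=U\cap\overline\eta$ for clopen $U$. Hence
$x_\vcal<_Fx_\ucal$ whenever each member of $\ucal$ contains two disjoint
members of $\vcal$. An open set that meets $I_\alpha(X)$ contains, for each
$\beta<\alpha$, two disjoint compact open sets that meet $I_\beta(X)$. By
induction, then, $x_\ucal$ has rank at least $\alpha$ if all members of
$\ucal$ meet $I_\alpha(X)$. Thus $\htt(X)\le\htt(<_F)<\Theta(\kappa)$.

Applying this to the space of \cite[theorem 2.19]{JSSS}, which has height
$\kappa^+$ and $\kappa$ isolated points, we get $\kappa^+<\Theta(\kappa)$.
Finally, collapsing the range of $F$ to an ordinal below $\kappa^+$ does not
change $<_F$. So there are at most $2^\kappa$ orders $<_F$, each of height
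less than $(2^\kappa)^+$.
\end{proof}

\begin{example}\label{ex:sing}
Assume GCH and let $I_0(X)=\lambda=\aleph_{\omega_1}$. Suppose that
$y\in I_{\omega_3}(X)$ lies in none of the sets $\overline{\omega_i}$,
$i<\omega_1$. Take a compact open $U\ni y$ whose other points are all on
lower levels. The compact sets $U\cap\overline{\omega_i}$ then have heights
below a single $\gamma<\omega_3$. For lists $\ucal$ of subsets of $U$, the
functions $i\mapsto F(x_\ucal\rest\omega_i)$, defined as above, map
$\omega_1$ into $\omega\cdot\gamma$, and their ranks under eventual
domination reach $\omega_3$. This is impossible, as there are at most
$\omega_2$ such functions. Since $|\overline{\omega_i}|\le2^{\omega_i}$, we
get $|I_{\omega_3}(X)|\le\lambda$. So
$\<\lambda\>_{\omega_1}\conc\<\lambda^+\>_{\omega_3+1}$ is not a cardinal
sequence, although its length is less than $\lambda$.
\end{example}

We now turn to the construction. Lemmas 2.2 and 2.4 of \cite{JSSS} say the
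following. Let $\acal$ be a family of sets, well-founded under inclusion,
such that $A\cap B\in\acal\cup\{\emptyset\}$ for $A,B\in\acal$. Suppose that
each $A\in\acal$ includes infinitely many members of $\acal$ of each rank
less than $\rk(A)$. Then $\acal$ carries an LCS topology whose $\alpha$th
level is $R_\alpha(\acal)$. Our first observation is that for families of
subsets of $\kappa$ the last hypothesis can be dispensed with.

\begin{lemma}\label{lm:space}
If $\rcal\subset\mathcal P(\kappa)$ is well-founded and closed under binary
intersections, then there is an LCS space $X$ with
$|I_\alpha(X)|=|\kappa\times R_\alpha(\rcal)|$ for every $\alpha$.
\end{lemma}

\begin{proof}
For a finite sequence $\sigma$ of elements of $\kappa\times\omega$, let
$[\sigma]$ be the set of first coordinates of its terms. Let $Y$ be the set
of pairs $\<\sigma,A\>$ with $A\in\rcal$ and $[\sigma]\cap A=\emptyset$. Put
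\begin{displaymath}
\<\sigma',A'\>\le\<\sigma,A\>\quad\text{iff}\quad A'\subset A
\text{ and }\sigma'=\sigma\conc\tau\text{ for some $\tau$ with }[\tau]\subset A.
\end{displaymath}
This is a partial order. Two elements with a common lower bound have the
form $\<\sigma,A\>$ and $\<\sigma\conc\tau,B\>$ with $[\tau]\subset A$, and
then $\<\sigma\conc\tau,A\cap B\>$ is their meet.

If $\<\sigma\conc\tau,A'\><\<\sigma,A\>$ then $A'\subsetneq A$, because
$[\tau]\subset A\setminus A'$. Conversely, if $A'\in\rcal$,
$A'\subsetneq A$ and $a\in A\setminus A'$, then
$\<\sigma\conc\<a,n\>,A'\><\<\sigma,A\>$ for all $n<\omega$. Hence
$\<\sigma,A\>$ has the same rank as $A$, and it has infinitely many
predecessors of each smaller rank. The quoted result therefore applies to
the family of principal ideals of $Y$. Let $X$ be the topological sum of
$\kappa$ copies of the resulting space.
\end{proof}

So we need well-founded semilattices that have prescribed levels and can be
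represented on $\kappa$. We get the representation as in \cite{JSSS}, by
using small approximations as points. Condition (T2) below takes the place
of the requirement in \cite{JSSS} that first differences occur at successor
stages.

\begin{definition}\label{df:tower}
A {\em tower} consists of well-founded semilattices $P_\eta$,
$\eta\le\kappa$, and order preserving maps $p\mapsto p^\xi$ from $P_\eta$ to
$P_\xi$, $\xi\le\eta$. The maps must commute and be the identity for
$\xi=\eta$, and we require:
\begin{enumerate}[\rm (T1)]
\item $|P_\eta|\le\kappa$ for $\eta<\kappa$;
\item if $\eta\le\kappa$ is a limit ordinal and $p,q\in P_\eta$, then
$(p\wedge q)^\xi=p^\xi\wedge q^\xi$ for all large enough $\xi<\eta$;
\item if $p\ne q$ in $P_\kappa$, then $p^\xi\ne q^\xi$ for all large enough
$\xi<\kappa$.
\end{enumerate}
A {\em staircase} is a function $g\in\prod_{\eta\le\kappa}P_\eta$ such that
\begin{displaymath}
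g(\eta)^\xi\le g(\xi)\quad\text{for }\xi\le\eta\le\kappa,
\end{displaymath}
with equality for all large enough $\xi<\eta$ whenever $\eta$ is a limit
ordinal. We let $G$ be the set of staircases, ordered pointwise. For
$p\in P_\kappa$ we put $G_p=\{g\in G:g(\kappa)=p\}$. The least element of
$G_p$ is $\hat p=\<p^\eta:\eta\le\kappa\>$.
\end{definition}

A staircase has only finitely many steps. Indeed, descending from any
$\eta\le\kappa$ we find $0=\eta_0<\dots<\eta_k=\eta$ such that
\begin{equation}\label{eq:steps}
g(\xi)=g(\eta_{i+1})^\xi\quad\text{whenever }\eta_i<\xi\le\eta_{i+1}.
\end{equation}

\begin{lemma}\label{lm:tower}
For every tower the following hold.
\begin{enumerate}[\rm (a)]
\item $G$ is a well-founded semilattice, isomorphic to a family of subsets of
$\kappa$ that is closed under binary intersections.
\item $|G_p|\le\kappa$ for all $p\in P_\kappa$, and there is
$\theta<\kappa^+$ such that for every $g\in G$ the rank $\rk^*(g)$ of $g$ in
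$G_{g(\kappa)}$ is less than $\theta$.
\item For this $\theta$ and all $g\in G_p$ we have
$\kappa\cdot\rk(p)\le\rk(g)<\theta\cdot(\rk(p)+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pointwise meet of two staircases satisfies the required inequality
because the maps preserve order, and the required equality by (T2).

We show by induction on $\eta\le\kappa$ that
$G^\eta=\{g\rest(\eta+1):g\in G\}$ is well-founded. Let
$g_0\ge g_1\ge\dots$ in $G^\eta$. We may assume that $g_n(\eta)=p$ for all
$n$. Only the case of limit $\eta$ needs an argument. Choose $\nu<\eta$ such
that $g_0(\xi)=p^\xi$ for $\nu\le\xi\le\eta$. For these $\xi$ we have
$p^\xi\le g_n(\xi)\le g_0(\xi)$, so all the $g_n$ agree on $[\nu,\eta]$.
Since $G^\nu$ is well-founded, the sequence is eventually constant.

The map $g\mapsto\{\<\eta,q\>:\eta<\kappa,\ q\in P_\eta,\ q\le g(\eta)\}$
turns meets into intersections. It is injective by (T3), and its values are
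subsets of one set of size $\kappa$ by (T1).

(b) Each $g\in G_p$ agrees with $\hat p$ above some $\eta<\kappa$, so
$|G_p|\le\kappa^{<\kappa}=\kappa$. All $h\le g$ in $G_p$ agree with $\hat p$
above the same $\eta$, hence $\rk^*(g)<\htt(G^\eta)$. As $|G^\eta|\le\kappa$
for $\eta<\kappa$, we can take $\theta=\sup_{\eta<\kappa}\htt(G^\eta)$.

(c) The map $g\mapsto\theta\cdot\rk(g(\kappa))+\rk^*(g)$ is strictly
increasing, which gives the upper bound. If $q<p$ in $P_\kappa$ and
$\eta<\kappa$, let $g_\eta$ agree with $\hat p$ on $[0,\eta]$ and with
$\hat q$ elsewhere. These are staircases between $\hat q$ and $\hat p$, and
by (T3) they increase strictly from some $\eta$ on. So
$\rk(\hat p)\ge\rk(\hat q)+\kappa$, and induction yields
$\rk(\hat p)\ge\kappa\cdot\rk(p)$.
\end{proof}

Next we build a tower from a function $F:{}^{<\kappa}\kappa\to On$, which is
fixed from now on. It may help to picture a position, as defined below, as a
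walk. One goes along $u_1$, enters the door at its end, goes along $u_2$,
and so on. The smaller positions are those that lie on the way, or behind a
door that was not entered.

\begin{definition}\label{df:pos}
Let $\eta\le\kappa$. An {\em $\eta$-letter} is a triple
$\<\varepsilon,x,t\>$ with {\em label} $\varepsilon<\eta$, {\em key}
$x\in{}^\eta\kappa\cup\{\bot\}$ and {\em tag} $t\in{}^\eta\kappa$. It is a
{\em door} if $x\ne\bot$. An {\em $\eta$-word} is a sequence of
$\eta$-letters, of length less than $\kappa^+$, in which every label occurs
fewer than $\kappa$ times.

An {\em $\eta$-position} is a sequence $p=\<u_1,\dots,u_n\>$ of
$\eta$-words, $1\le n<\omega$, with two properties. First, for $i<n$ the
word $u_i$ has a last letter $\<\varepsilon_i,x_i,t_i\>$, and this letter is
a door. Second, for all $i$ with $1<i<n$, with at most one exception,
\begin{equation}\label{eq:legal}
F(x_i\rest\xi)<F(x_{i-1}\rest\xi)\quad
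\text{whenever $\varepsilon_i<\xi\le\eta$ and $\xi<\kappa$.}
\end{equation}
We say that $p$ {\em ends with a door} if $u_n$ has a last letter and that
letter is a door. Let $L_\eta$ be the set of $\eta$-positions. Put
\begin{displaymath}
H(p)=\{p\}\cup\{\<u_1,\dots,u_{i-1},v\>:1\le i\le n,\ v\subsetneq u_i\},
\end{displaymath}
where inclusion of words means being an initial segment. We let $q\le p$ iff
$q\rest k\in H(p)$ for some $k$.

For $\xi\le\eta$ and an $\eta$-word $u$, the $\xi$-word $u^\xi$ is obtained
by deleting the letters with label $\ge\xi$, closing up the gaps, and
restricting all tags and all keys other than $\bot$ to $\xi$. Finally
$p^\xi=\<u_1^\xi,\dots,u_k^\xi\>$, where $k$ is the least $i<n$ with
$\varepsilon_i\ge\xi$, and $k=n$ if there is no such $i$.
\end{definition}

This is a partial version of the Kleene--Brouwer order: $q\le p$ iff either
$q$ extends $p$, or at the first coordinate where they differ the word of
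$q$ is a proper initial segment of the word of $p$. The set $H(p)$ is a
chain, and $H(h)=\{h'\in H(p):h'\le h\}$ for $h\in H(p)$. We call a set
$P\subset L_\kappa$ {\em closed} if $H(p)\subset P$ for all $p\in P$.

\begin{lemma}\label{lm:pos}
If $P\subset L_\kappa$ is closed and non-empty, then $P_\kappa=P$ and
$P_\eta=L_\eta$ for $\eta<\kappa$ define a tower.
\end{lemma}

\begin{proof}
Let $p=\<u_1,\dots,u_n\>$ and $q=\<v_1,\dots,v_m\>$ be $\eta$-positions.
Suppose that they are incomparable and first differ at coordinate $i$. Let
$w$ be the longest common initial segment of $u_i$ and $v_i$. A common lower
bound of $p$ and $q$ either branches off before coordinate $i$, or its $i$th
word is an initial segment of $w$. Hence
\begin{equation}\label{eq:meet}
p\wedge q=\<u_1,\dots,u_{i-1},w\>\in H(p).
\end{equation}
So $L_\eta$ is a semilattice and $P$ is a subsemilattice of $L_\kappa$.

In a strictly decreasing $\omega$-sequence of $\eta$-positions the first
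words are eventually constant. After that the second words eventually exist
and are constant, and so on. This produces doors
$\<\varepsilon_i,x_i,t_i\>$, $1\le i<\omega$, that satisfy (\ref{eq:legal})
with at most one exception. Take $\xi=\eta$ if $\eta<\kappa$, and take
$\xi<\kappa$ above all the $\varepsilon_i$ otherwise. We get an infinite
decreasing sequence of ordinals. Thus $L_\eta$ is well-founded.

Clearly $p^\xi\in L_\xi$ and the maps commute. To see that they preserve
order, let $q\le p$. If $q$ extends $p$ then $q^\xi$ extends $p^\xi$.
Otherwise $v_i\subsetneq u_i$ at the first difference. If
$\varepsilon_j\ge\xi$ for some $j<i$ then $q^\xi=p^\xi$. If not, both
projections have an $i$th word, and $v_i^\xi\subset u_i^\xi$. When this
inclusion is proper we are done. When it is not, all letters of $u_i$ after
$v_i$ were deleted, so $p^\xi$ has length $i$ and $q^\xi$ extends it.

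For $\eta<\kappa$ every $\eta$-word has length less than $\kappa$, and (T1)
follows. Now let $\eta$ be a limit ordinal and $p\ne q$. For large
$\xi<\eta$ the projections $p^\xi$ and $q^\xi$ have lengths $n$ and $m$.
Moreover, if $p$ and $q$ first differ at coordinate $i$, then the one or two
letters at the first place where $u_i$ and $v_i$ differ are retained, and if
there are two they remain distinct. This gives (T3). By (\ref{eq:meet}) it
also gives (T2) for incomparable $p,q$, and for comparable ones (T2) is
trivial.
\end{proof}

The estimate in lemma \ref{lm:tower}(c) is enough to keep levels small. To
make a prescribed level large we need to know ranks exactly.

\begin{lemma}\label{lm:exact}
Let $P\subset L_\kappa$ be closed, and assume that each member of $P$ that
ends with a door has rank of cofinality $\kappa^+$ in $P$. If $p\in P$,
$\rk(p)=\rho+1$ and $\kappa\cdot\rho\le\beta<\kappa\cdot(\rho+1)$, then there
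is $g\in G$ with $\rk(g)=\beta$, $g(\kappa)\le p$ and $\rk(g(\kappa))=\rho$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the largest multiple of $\kappa^+$ with $\alpha\le\rho$. We
claim that
\begin{equation}\label{eq:small}
\rk^*(g)<\kappa\quad\text{if $g\le\hat p$ and $\rk(g(\kappa))\ge\alpha$.}
\end{equation}
Write $r=g(\kappa)$. Any $h\in H(p)$ that ends with a door has rank at most
$\alpha$, so $r$ is not a proper extension of such an $h$. As $r\le p$, it
follows that $r\in H(p)$. Since $H(p)$ is a chain, $h\le r$ for all these
$h$.

Let $\eta<\kappa$ and $r^\eta\le q\le p^\eta$ in $L_\eta$. Suppose that
$q\notin H(p^\eta)$. Then $q$ properly extends some $h'\in H(p^\eta)$, which
must end with a door. Cut $p=\<u_1,\dots,u_n\>$ just after the corresponding
door, obtaining $h$ with $h^\eta=h'$. This door is not the last letter of a
$u_i$ with $i<n$, for then $p^\eta$ would properly extend $h'$. So
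$h\in H(p)$, and $q<h^\eta\le r^\eta$, a contradiction.

Thus every $g'\le g$ in $G_r$ satisfies $g'(\eta)\in H(p^\eta)$ for all
$\eta<\kappa$, and here $|H(p^\eta)|<\kappa$. All these $g'$ agree with
$\hat r$ above one fixed ordinal less than $\kappa$. By (\ref{eq:steps}) and
the regularity of $\kappa$ there are fewer than $\kappa$ of them. This
proves (\ref{eq:small}).

For $g\le\hat p$ put
\begin{displaymath}
\varphi(g)=
\begin{cases}
\theta\cdot\rk(g(\kappa))+\rk^*(g)&\text{if }\rk(g(\kappa))<\alpha,\\
\kappa\cdot\rk(g(\kappa))+\rk^*(g)&\text{otherwise.}
\end{cases}
\end{displaymath}
By (\ref{eq:abs}) the values of the first kind are below $\alpha$ and those
of the second kind are not. Together with (\ref{eq:small}) this shows that
$\varphi$ is strictly increasing, so $\rk(g)\le\varphi(g)$.

By lemma \ref{lm:tower}(c) we have $\rk(\hat p)>\beta$. Pick $g<\hat p$ of
rank $\beta$. The same lemma gives $\rk(g(\kappa))\le\rho$. On the other hand
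$\varphi(g)\ge\kappa\cdot\rho\ge\alpha$, so $\varphi(g)$ is of the second
kind, and (\ref{eq:small}) gives $\rk(g(\kappa))\ge\rho$.
\end{proof}

It remains to choose $P$. Fix $\delta<\kappa^{++}$ with
$0<\delta\le\htt(<_F)$. We first construct a closed set $Q$ of height at
least $\delta$ whose levels are small.

Define a tree $W$ of finite sequences from $\kappa^+$, together with
ordinals $o(w)$ for $w\in W$, as follows. Put $o(\emptyset)=\delta$. If
$o(w)=0$ then $w$ is a leaf. If $o(w)>0$ then $w\conc\gamma\in W$ for all
$\gamma<\kappa^+$, and $\gamma\mapsto o(w\conc\gamma)$ maps $\kappa^+$ onto
$o(w)$. For $w\ne\emptyset$ choose recursively $x_w\in{}^\kappa\kappa$ of
$<_F$-rank $o(w)$, and $m_w<\kappa$, such that
\begin{equation}\label{eq:keys}
F(x_{w\conc\gamma}\rest\xi)<F(x_w\rest\xi)\quad
\text{whenever }m_{w\conc\gamma}<\xi<\kappa.
\end{equation}
When this is done, redefine $x_w$ to be $\bot$ for every leaf $w$.

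An {\em address} is a sequence
$d=\<\gamma_1+1,\dots,\gamma_{n-1}+1,\gamma\>$, where $n\ge1$,
$\gamma<\kappa^+$, and $w=\<\gamma_1,\dots,\gamma_{n-1}\>\in W$ is not a
leaf. Since $W$ has no infinite branch, the Kleene--Brouwer order
well-orders the addresses. Its order type $\Lambda$ is a limit ordinal. Let
$\ell$ be the isomorphism from the addresses onto $\Lambda$. Induction on
$o$ gives
$\ell(\<\gamma_1+1,\dots,\gamma_n+1\>)\ge o(\<\gamma_1,\dots,\gamma_n\>)$,
whence $\Lambda\ge\delta$. There are three kinds of addresses $d$.
\begin{enumerate}[\rm ({A}1)]
\item $\gamma=0$, or $\gamma=\gamma'+1$ and $w\conc\gamma'$ is a leaf. Then
$\ell(d)$ is $0$ or a successor.
\item $\gamma$ is a limit ordinal. Then $\ell(d)$ is the limit of the values
of $\ell$ obtained by lowering $\gamma$, so
$\cf\ell(d)=\cf\gamma\le\kappa$.
\item $\gamma=\gamma'+1$ and $w\conc\gamma'$ is not a leaf. Then
$\ell(d)=\sup_{j<\kappa^+}\ell(d\conc j)$ has cofinality $\kappa^+$.
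\end{enumerate}

By Specker's theorem \cite{Sp}, $\kappa^{<\kappa}=\kappa$ implies that there
is a special $\kappa^+$-Aronszajn tree. This is a tree of height $\kappa^+$,
with levels of size at most $\kappa$, that has a map into $\kappa$ which is
injective on chains. Read this map along the predecessors of each node. We
obtain a set $T$ of injective sequences from $\kappa$ that is closed under
initial segments and has at least one and at most $\kappa$ members of each
length less than $\kappa^+$.

We write $\bar0,\bar1,\bar2$ for the constant tags with values $0,1,2$.

\begin{definition}\label{df:Q}
Let $Q$ consist of the sequences $\<u_1,\dots,u_n\>$ of $\kappa$-words whose
lengths form an address $\<\gamma_1+1,\dots,\gamma_{n-1}+1,\gamma\>$ and that
satisfy the following, where $w_i=\<\gamma_1,\dots,\gamma_{i-1}\>$.
\begin{enumerate}[\rm (Q1)]
\item For each $i\le n$ there is $e\in T$, of the same length as $u_i$, such
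that every letter $u_i(\nu)$ has label $\max\{e(\nu),m_{w_i\conc\nu}\}$ and
key $x_{w_i\conc\nu}$.
\item All tags are $\bar0$, $\bar1$ or $\bar2$. The tag $\bar1$ occurs fewer
than $\kappa$ times, and $\bar2$ may occur only on the last letters of
$u_1,\dots,u_{n-1}$.
\end{enumerate}
A member of $Q$ is {\em marked} if the last letters of $u_1,\dots,u_{n-1}$
have tag $\bar2$ and all other letters have tag $\bar0$.
\end{definition}

Every address is the address of a marked member of $Q$.

\begin{lemma}\label{lm:Q}
$Q$ is a closed subset of $L_\kappa$, a member of $Q$ with address $d$ has
rank $\ell(d)$ in $Q$, and $|R_\alpha(Q)|\le\kappa$ for all $\alpha$.
\end{lemma}

\begin{proof}
By (\ref{eq:keys}) the members of $Q$ satisfy (\ref{eq:legal}) without
exception. The set $Q$ is closed because $T$ is closed under initial
segments. If $q<p$ in $Q$ then $q$ has the smaller address. Conversely, an
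address below that of $p$ extends the address of some $h\in H(p)$. Adding
suitable words to $h$, we get $q<p$ in $Q$ with the given address. This
determines the ranks. For a fixed address there are at most $\kappa$ choices
in (Q1) and at most $\kappa^{<\kappa}=\kappa$ choices in (Q2).
\end{proof}

Large levels will come from grafting copies of $Q$ onto $Q$. The tag $\bar2$
ensures that no graft lies below anything outside itself.

\begin{definition}\label{df:stem}
A {\em stem} is a position $r$ obtained from a marked $q\in Q$ in one of two
ways.
\begin{enumerate}[\rm (S1)]
\item Append a letter $\<0,\bot,t\>$, with $t$ non-constant, to the last
word of $q$. In this case put $\ell(r)=\rk(q)+1$.
\item If the length of the last word of $q$ has cofinality $\kappa$, change
its tags to $\bar1$ on a cofinal set of order type $\kappa$. In this case put
$\ell(r)=\rk(q)$.
\end{enumerate}
For a stem $r=\<u_1,\dots,u_n\>$ and $p=\<v_1,\dots,v_m\>\in Q$ let
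\begin{displaymath}
r*p=\<u_1,\dots,u_{n-1},u_n\conc v_1,v_2,\dots,v_m\>.
\end{displaymath}
\end{definition}

Each of (S1) and (S2) yields $2^\kappa$ stems from a given $q$. A stem $r$
does not end with a door, $r\notin Q$, and $H(r)\setminus\{r\}\subset Q$. The
sequence $r*p$ is a $\kappa$-position, because (\ref{eq:legal}) can fail only
for $i=n$. This is why one exception was allowed. The map $p\mapsto r*p$ is
an order isomorphism of $Q$ onto a set $r*Q$ whose least element is $r$.

\begin{lemma}\label{lm:graft}
Let $S$ be a set of stems and $P=Q\cup\bigcup_{r\in S}r*Q$. Then $P$ is
closed, and:
\begin{enumerate}[\rm (a)]
\item the sets $Q$ and $r*Q$, $r\in S$, are pairwise disjoint;
\item $Q$ and each $Q\cup r*Q$ are downward closed in $P$;
\item if $p\in r*Q$, $p'\in Q$ and $p'\le p$, then $p'<r$;
\item $\rk(r*q)=\ell(r)+\rk(q)$ for $r\in S$ and $q\in Q$;
\item each member of $P$ that ends with a door has rank of cofinality
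$\kappa^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H(r*q)=H(r)\cup r*H(q)$, so $P$ is closed. If $p\in Q$ then
$H(p)\subset Q$, while if $p\in r*Q$ then $r$ is the least element of
$H(p)\setminus Q$. This proves (a). It also shows that for $p\in P$ and
$r\in S$ we have $p\in r*Q$ iff $r\in H(p)$.

For (b), let $p'\le p$ in $P$ with $p'\in r*Q$, and let
$h=p'\rest k\in H(p)$. No member of $P$ has the tag $\bar2$ in its last word.
Since $h\in P$ and $r$ comes from a marked position, $k$ is at least the
length of $r$. Hence $r\in H(h)\subset H(p)$, and so $p\in r*Q$.

For (c), let again $h=p'\rest k\in H(p)$. Then $h$ is comparable with $r$. If
$r<h$ then $r\in H(h)\setminus\{h\}\subset H(p')\subset Q$, which is false.
So $p'\le h\le r$, and $p'\ne r$.

As $r$ does not end with a door, its predecessors are the positions that are
less than or equal to a member of $H(r)\setminus\{r\}$. By (b) and lemma
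\ref{lm:Q} this gives $\rk(r)=\ell(r)$ in both cases (S1) and (S2). Now (d)
follows from (b) and (c).

Finally, a member of $Q$ that ends with a door has an address of kind (A3),
and $r*q$ ends with a door only if $q$ does. So (e) follows from (d).
\end{proof}

Everything is now in place for the existence theorem.

\begin{theorem}\label{tm:exist}
Assume that $\kappa^{<\kappa}=\kappa>\omega$, $0<\delta<\Theta(\kappa)$ and
$\delta<\kappa^{++}$. Then every $s\in\dcal_\kappa(\delta)$ is the cardinal
sequence of an LCS space of height $\delta$.
\end{theorem}

\begin{proof}
Choose $F$ with $\delta\le\htt(<_F)$ and construct $Q$ as above. Split the
set $s^{-1}\{\kappa^+\}$ into maximal intervals $[\zeta,\zeta^*)$,
$\zeta\in J$. By the definition of $\dcal_\kappa(\delta)$, each $\zeta\in J$
has cofinality $\kappa$ or $\kappa^+$. For $\zeta\in J$ and $j<\kappa^+$ we
choose a stem $r_{\zeta,j}$.

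If $\cf\zeta=\kappa$ then $\zeta=\kappa\cdot\zeta'$, where $\zeta'<\Lambda$
is a successor or has cofinality $\kappa$. Use (S1) in the first case. In the
second case the address $\ell^{-1}(\zeta')$ is of kind (A2), and we use (S2).
Either way we can choose $r_{\zeta,j}$ with $\ell(r_{\zeta,j})=\zeta'$.

If $\cf\zeta=\kappa^+$ then $\zeta=\ell(d_\zeta)$ for an address $d_\zeta$ of
kind (A3). Use (S1) to choose $r_{\zeta,j}$ with
$\ell(r_{\zeta,j})=\ell(d_\zeta\conc j)+1<\zeta$.

There are at most $\kappa^+$ choices to make and $2^\kappa$ candidates for
each, so we can take all these stems to be distinct. In view of
(\ref{eq:abs}),
\begin{equation}\label{eq:start}
\kappa\cdot\ell(r_{\zeta,j})\le\zeta,\quad
\text{with equality if }\cf\zeta=\kappa.
\end{equation}

Write $Q_{\zeta,j}=r_{\zeta,j}*Q$. Let $P$ be the union of $Q$ and all the
$Q_{\zeta,j}$, and let $G$ be the semilattice of staircases of the tower
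given by lemma \ref{lm:pos}. Put
\begin{displaymath}
G'=\{g\in G:g(\kappa)\in Q,\ \rk(g)<\delta\}\cup
\bigcup_{\zeta,j}\{g\in G:g(\kappa)\in Q_{\zeta,j},\ \rk(g)<\zeta^*\}.
\end{displaymath}
By lemma \ref{lm:graft}(b) the set $G'$ is downward closed in $G$. So it is a
subsemilattice, and ranks in $G'$ and $G$ agree. Since $Q$ has height
$\Lambda\ge\delta$, lemma \ref{lm:tower} gives $\htt(G')=\delta$, and also
$|G'|\le\kappa^+$. By lemmas \ref{lm:space} and \ref{lm:tower}(a) it suffices
to show that $|R_\beta(G')|=\kappa^+$ iff $s(\beta)=\kappa^+$.

Assume first that $s(\beta)=\kappa^+$, say $\zeta\le\beta<\zeta^*$. Let
$\kappa\cdot\rho\le\beta<\kappa\cdot(\rho+1)$ and fix $j<\kappa^+$. Then
$\ell(r_{\zeta,j})\le\rho$ by (\ref{eq:start}), and $\rho+1<\Lambda$. By
lemma \ref{lm:graft}(d) there is $p\in Q_{\zeta,j}$ of rank $\rho+1$. Lemma
\ref{lm:exact}, which applies by lemma \ref{lm:graft}(e), yields $g_j$ of
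rank $\beta$ with $g_j(\kappa)\le p$ and $\rk(g_j(\kappa))=\rho$. The last
equality excludes $g_j(\kappa)<r_{\zeta,j}$, so
$g_j(\kappa)\in Q_{\zeta,j}$ by lemma \ref{lm:graft}(b),(c). The $g_j$ are
therefore $\kappa^+$ distinct members of $R_\beta(G')$.

Assume now that $s(\beta)=\kappa$. Let $\alpha$ be the largest multiple of
$\kappa^+$ with $\alpha\le\beta$. If $\rk(g)=\beta$, then by lemma
\ref{lm:tower}(c) and (\ref{eq:abs}) the rank of $g(\kappa)$ lies in
$[\alpha,\beta]$, a set of size at most $\kappa$. Each of the pieces $Q$ and
$Q_{\zeta,j}$ has at most $\kappa$ elements of any one rank, and
$|G_p|\le\kappa$ for all $p$. So each piece contributes at most $\kappa$
elements to $R_\beta(G')$, and we need only count the pieces that contribute.

If $Q_{\zeta,j}$ contributes then
$\kappa\cdot\ell(r_{\zeta,j})\le\beta<\zeta^*$. Since $s(\beta)=\kappa$, this
forces $\beta<\zeta$. By (\ref{eq:start}) we then have $\cf\zeta=\kappa^+$,
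and
\begin{displaymath}
\ell(d_\zeta\conc j)<\beta<\ell(d_\zeta).
\end{displaymath}
Consequently the address $\ell^{-1}(\beta)$ begins with $d_\zeta\conc j'$ for
some $j'\ge j$. This leaves finitely many possibilities for $\zeta$, and for
each of them at most $\kappa$ possibilities for $j$. Thus
$|R_\beta(G')|\le\kappa$.
\end{proof}

Recall that we have set $\Theta(\omega)=\omega_2$.

\begin{theorem}\label{tm:gch}
Assume GCH. For every infinite regular $\lambda$ we have
$\ccal_\lambda(\delta)=\dcal_\lambda(\delta)$ if $0<\delta<\Theta(\lambda)$,
and $\ccal_\lambda(\delta)=\emptyset$ if $\delta\ge\Theta(\lambda)$.

Consequently, a sequence $f$ of infinite regular cardinals is the cardinal
sequence of an LCS space iff $f=f_0\conc\cdots\conc f_{n-1}$, where
$\lambda_0>\dots>\lambda_{n-1}$ are infinite regular cardinals,
$0<\delta_i<\Theta(\lambda_i)$, and $f_i\in\dcal_{\lambda_i}(\delta_i)$ for
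$i<n$.
\end{theorem}

\begin{proof}
By \cite[lemmas 1--3]{JW}, every $s\in\ccal(\delta)$ satisfies
$|\delta|\le2^{s(0)}$, $s(\beta)\le2^{s(0)}$ and
$s(\beta+1)\le s(\beta)^\omega$, as well as
$s(\beta)\le\prod_{\alpha\in C}s(\alpha)$ whenever $C$ is cofinal in a limit
ordinal $\beta<\delta$. Under GCH it follows that
$s\in\ccal_\lambda(\delta)$ implies $\delta<\lambda^{++}$ and
$s\in\dcal_\lambda(\delta)$. For $\lambda=\omega$ the converse is proved in
\cite{JSW}. For $\lambda>\omega$ we have $\lambda^{<\lambda}=\lambda$. Then
lemma \ref{lm:bound} shows that $\Theta(\lambda)<\lambda^{++}$ and that
$\ccal_\lambda(\delta)=\emptyset$ for $\delta\ge\Theta(\lambda)$, while
theorem \ref{tm:exist} covers $\delta<\Theta(\lambda)$. The second statement
follows from (\ref{eq:red}).
\end{proof}

At length $\kappa^+$ the parameter disappears.

\begin{corollary}\label{cor:w2}
If $\kappa^{<\kappa}=\kappa>\omega$ then
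$\dcal_\kappa(\kappa^+)\subset\ccal(\kappa^+)$. In particular
$\<\kappa\>_{\kappa^+}$ is a cardinal sequence.

Under GCH the class $\ccal(\omega_2)$, with singular values allowed, is
determined by {\rm(\ref{eq:red})}, by the description in \cite{JSW} of the
shorter sequences, and by the following:
\begin{enumerate}[\rm (a)]
\item $\ccal_\omega(\omega_2)=\emptyset$;
\item $\ccal_{\omega_1}(\omega_2)=\dcal_{\omega_1}(\omega_2)$;
\item for $\lambda\ge\omega_2$, a sequence $s$ of length $\omega_2$ is in
$\ccal_\lambda(\omega_2)$ iff $s\rest\delta\in\ccal_\lambda(\delta)$ whenever
$0<\delta<\omega_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\kappa^+<\Theta(\kappa)$ by lemma \ref{lm:bound}. So the first
statement follows from theorem \ref{tm:exist}, and (a) and (b) follow from
theorem \ref{tm:gch}. Item (c) is \cite[observation 1.1]{MS}.
\end{proof}

\end{document}
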